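# Best of Both Worlds with Entitlements beyond Additive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For additive valuations and arbitrary entitlements, some lottery is weighted envy-free (WEF) ex ante and weighted envy-free up to one transferred good ex post. We study how far this theorem reaches beyond additivity.

We show that additive valuations are its exact domain: every non-additive valuation yields a two-agent counterexample. We then recover an exact ex-ante guarantee for all submodular valuations by measuring envy marginally, which changes nothing for additive agents. If entitlements are proportional to integers $k_1,\dots,k_n$, there is a lottery that is ex-ante weighted marginal envy-free and weighted proportional. Ex post, the marginal envy of $i$ towards $j$ is bounded by $\min\{k_i,k_j\}$ goods.

Finally, we answer a question of Hoefer, Schmalhofer and Varricchio. For cancelable valuations and equal entitlements, no EF1 implementation of the eating algorithm guarantees any positive approximation of ex-ante envy-freeness.

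## 1 Introduction

Indivisible goods cannot always be divided without envy. One response is to randomize and ask for envy-freeness (EF) in expectation. Another is to accept envy that disappears after one good is removed (EF1). A *Best of Both Worlds* (BoBW) lottery does both at once. Such lotteries exist for additive valuations [1].

Hoefer, Schmalhofer and Varricchio [10], and independently Aziz, Ganguly and Micha [2], extended this result to agents with entitlements. Their lottery is ex-ante WEF and ex-post WEF(1,1), meaning that weighted envy vanishes when one good is transferred.

The picture in [10] beyond additivity is partial:

- With entitlements, one unit-demand agent can make the two guarantees incompatible. For XOS valuations, proportionality-type guarantees survive, but no envy guarantee is given.
- With equal entitlements and cancelable valuations, the eating lottery is ex-post EF1. Whether it is ex-ante EF was left open.

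### 1.1 Our Contribution

Our positive result is an exact ex-ante envy guarantee for submodular agents with entitlements (Theorem 1). Agent $i$ evaluates the bundle of $j$ by the value it would add to her own bundle. For additive valuations this is ordinary weighted envy. The guarantee implies ex-ante weighted proportionality.

The ex-post error does not depend on the number of goods or agents. It is one good for every pair in which some agent has the unit entitlement. For real entitlements, the guarantees hold up to a factor $1+\varepsilon$ (Corollary 1).

Some change to ex-ante WEF is unavoidable. Theorem 2 shows that *every* non-additive valuation makes ex-ante WEF incompatible with ex-post WEF(1,1) on some subset of the goods, against a single additive agent. Together with [2, 10], this determines the maximal domain of the weighted BoBW theorem.

Theorem 3 settles the question on cancelable valuations. It applies to every EF1 lottery whose marginals are envy-free and efficient in the stochastic-dominance sense. Exact ex-ante EF fails even when the valuations are both cancelable and submodular.

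**What we do not prove.** The central open problem in this area is whether ex-ante EF and ex-post EF1 are compatible for complete allocations under all monotone, or all submodular, valuations with equal entitlements. We do not resolve it. Theorem 3 rules out the standard method, but not existence. Theorem 1 is an existence result, and its ex-post bound is weaker than the additive one when both $k_i$ and $k_j$ exceed one.

### 1.2 Related Work

For equal entitlements, exact BoBW lotteries are known for multi-demand valuations [10] and for matroid-rank valuations [3]. Feldman et al. [9] obtain ex-ante $\frac12$-EF with ex-post EF1 for subadditive valuations. Kavitha et al. [11] obtain ex-ante $\frac12$-EF for monotone valuations when some goods may remain unallocated. Feige [8] studies share-based guarantees for subadditive valuations. With entitlements, Lin et al. [12] extend the additive theorem to mixtures of goods and chores.

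Chakraborty et al. [7] showed that ex-post relaxations of weighted envy-freeness can be unattainable without additivity. Marginal envy goes back to Caragiannis et al. [6]. Its weighted version is due to Montanari et al. [13], who give deterministic guarantees for submodular valuations.

The proof of Theorem 1 uses three known ideas:

- Drawing a fresh lottery in every round, as in the recursive eating rule of [1].
- Maximizing welfare round by round, as in Brustle et al. [5].
- Splitting dual weights into agent scalings and a circulation, as in Panchapakesan and Vaish [14].

The argument of [14] cancels subsidies attached to whole bundles. We instead exchange single random goods along the cycles of the circulation, which lets us compare bundles of different sizes.

## 2 Preliminaries

There is a set $\mathcal N$ of $n\ge 2$ agents and a finite set $\mathcal G$ of goods. Agent $i$ has an entitlement $w_i>0$, where $\sum_i w_i=1$. Her valuation $v_i$ is monotone and satisfies $v_i(\emptyset)=0$. We write $v(T\mid S)=v(S\cup T)-v(S)$, and we use $S+g$ and $S-g$ for adding and removing a good. An allocation $(A_1,\dots,A_n)$ is a partition of $\mathcal G$. A lottery is a distribution over allocations.

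**Classes of Valuations.** A valuation $v$ is *submodular* if $v(g\mid S)\ge v(g\mid T)$ whenever $S\subseteq T$ and $g\notin T$. It is *cancelable* if $v(S+g)>v(T+g)$ implies $v(S)>v(T)$ for all $g\notin S\cup T$. Every strictly increasing function of an additive valuation is cancelable.

If $f$ is a submodular valuation, then so is $f(\,\cdot\mid S)$. We use three standard facts about such an $f$ and a nonempty set $X$:

$$\sum_{h\in X} f(h\mid X-h)\;\le\; f(X)\;\le\;\sum_{h\in X}f(h), \tag{1}$$

$$\max_{Y\subseteq X,\ |Y|=s} f(Y)\;\ge\;\frac{s}{|X|}\,f(X)\qquad(0\le s\le |X|). \tag{2}$$

For (1), write $f(X)$ as a sum of marginal values along any order of $X$. For (2), use the greedy order, in which these marginal values are non-increasing.

### 2.1 Weighted Fairness Notions

A lottery is *ex-ante WEF* if $\mathbb E[v_i(A_i)]/w_i\ge \mathbb E[v_i(A_j)]/w_j$ for all $i\neq j$. It is *ex-ante weighted proportional* (WPROP) if $\mathbb E[v_i(A_i)]\ge w_iv_i(\mathcal G)$ for all $i$. For equal entitlements, it is *ex-ante $\alpha$-EF* if $\mathbb E[v_i(A_i)]\ge\alpha\,\mathbb E[v_i(A_j)]$ for all $i\neq j$.

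**Definition 1 (WMEF).** A lottery is *ex-ante weighted marginal envy-free* if, for all $i\ne j$,
$$\frac{\mathbb E[v_i(A_i)]}{w_i}\;\ge\;\frac{\mathbb E[v_i(A_j\mid A_i)]}{w_j}.$$

For additive valuations, WMEF and WEF coincide.

**Definition 2 ($\mathrm{WEF}_c^c$).** An allocation is $\mathrm{WEF}_c^c$ if, for all $i\ne j$, there are sets $X,Y\subseteq\mathcal G$ of at most $c$ goods each with $v_i(A_i\cup X)/w_i\ge v_i(A_j\setminus Y)/w_j$.

Requiring $c=1$ and $X=Y\subseteq A_j$ gives the stronger notion WEF(1,1). For equal entitlements, requiring $c=1$ and $X=\emptyset$ gives EF1. A lottery has one of these properties *ex post* if every allocation in its support has it.

### 2.2 Random Allocations

The *marginals* of a lottery are the numbers $x_{ig}=\Pr[g\in A_i]$. Suppose each agent ranks the single goods strictly. A *prefix* of agent $i$ is the set of her $\ell$ favorite goods, for some $\ell$.

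The marginals are *SD-EF* if $\sum_{g\in P}x_{ig}\ge\sum_{g\in P}x_{jg}$ for all agents $i,j$ and all prefixes $P$ of $i$. They are *SD-efficient* if no other fractional allocation gives every agent at least as much of each of her prefixes, and some agent strictly more of one.

In the *eating algorithm* [4, 10], each agent continuously consumes her favorite good that is not yet exhausted. With equal entitlements, all agents eat at the same speed.

## 3 Submodular Valuations with Entitlements

Throughout this section, $w_i=k_i/K$ for positive integers $k_i$, where $K=\sum_i k_i$.

### 3.1 Ex-ante WMEF and WPROP

**Theorem 1.** *For submodular valuations there is a lottery that is ex-ante WMEF and ex-ante WPROP. Every allocation in its support has the following properties for all $i\neq j$.*

*(a) There is $Y\subseteq A_j$ with $|Y|\le k_j$ and $\;v_i(A_i)/w_i\ge v_i(A_j\setminus Y\mid A_i)/w_j$.*

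*(b) There is $Y\subseteq A_j$ with $|Y|\le \min\{k_i,k_j\}$ and $\;v_i(A_i\cup Y)/w_i\ge v_i(A_j\setminus Y\mid A_i)/w_j$.*

*(c) There is $Y\subseteq\mathcal G$ with $|Y|\le k_i$ and $\;v_i(A_i\cup Y)\ge w_i\,v_i(\mathcal G)$.*

The lottery proceeds in rounds. In each round, agent $i$ receives $k_i$ goods. We first analyze a single round.

Let $R$ be a set of at least $K$ goods, and let $f_1,\dots,f_n$ be submodular valuations on $R$. A *selection* is a tuple $X=(X_1,\dots,X_n)$ of disjoint subsets of $R$ with $|X_i|=k_i$. It is *stable* if
$$f_i(X_i-h+g)\le f_i(X_i)$$
for every agent $i$, every $h\in X_i$ and every unselected $g\in R$.

**Lemma 1.** *If $X$ is stable and $g\in R$ is unselected, then $f_i(g\mid X_i)\le f_i(X_i)/k_i$ for every agent $i$.*

*Proof.* For each $h\in X_i$, submodularity and stability give
$$f_i(g\mid X_i)\le f_i(g\mid X_i-h)\le f_i(h\mid X_i-h).$$
Average over $h$ and apply (1). ∎

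For $i\neq j$, define the advantage of $i$ over $j$ as
$$d_{ij}(X)=\frac{f_i(X_i)}{k_i}-\frac{f_i(X_j\mid X_i)}{k_j}.$$

**Lemma 2.** *Let $\beta_1,\dots,\beta_n>0$, and let $X$ maximize $\sum_i\beta_if_i(X_i)$ over all selections. Then $X$ is stable, and every simple directed cycle $C$ on the agents satisfies $\sum_{(i,j)\in C}\beta_i\,d_{ij}(X)\ge0$.*

*Proof.* A violation of stability would increase one term of the objective and leave the others unchanged. Hence $X$ is stable.

For every agent $i$ on $C$, draw $h_i\in X_i$ uniformly at random. For every arc $(i,j)\in C$, replace $X_i$ by $X_i-h_i+h_j$. The result is again a selection. By submodularity,
$$f_i(X_i-h_i+h_j)-f_i(X_i)\;\ge\; f_i(h_j\mid X_i)-f_i(h_i\mid X_i-h_i).$$
By (1), applied to $f_i(\,\cdot\mid X_i)$ and to $f_i$,
$$\mathbb E[f_i(h_j\mid X_i)]\ge \frac{f_i(X_j\mid X_i)}{k_j},\qquad \mathbb E[f_i(h_i\mid X_i-h_i)]\le \frac{f_i(X_i)}{k_i}.$$
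The expected change in the objective is therefore at least $-\sum_{(i,j)\in C}\beta_i\,d_{ij}(X)$. Since $X$ is optimal, this change is at most zero. ∎

**Lemma 3.** *There is a distribution over stable selections with $\mathbb E[d_{ij}(X)]\ge 0$ for all $i\ne j$.*

*Proof.* By Lemma 2, the finite set of stable selections is nonempty. Suppose that no such distribution exists. By the minimax theorem, there are weights $\lambda_{ij}\ge0$ such that
$$\sum_{i\ne j}\lambda_{ij}\,d_{ij}(X)<0\qquad\text{for every stable }X. \tag{3}$$
These are finitely many strict inequalities, so we may assume that all $\lambda_{ij}$ are positive.

Let $\pi$ be the stationary distribution of the continuous-time Markov chain on $\mathcal N$ with rates $\lambda_{ij}$. The chain is irreducible, so $\pi>0$. Stationarity says that $\mu_{ij}=\pi_i\lambda_{ij}$ is a circulation. Hence $\mu$ is a nonnegative combination $\sum_C\gamma_C\mathbf 1_C$ of simple directed cycles.

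Apply Lemma 2 with $\beta_i=1/\pi_i$. The resulting stable selection $X$ satisfies
$$\sum_{i\ne j}\lambda_{ij}\,d_{ij}(X)=\sum_C\gamma_C\sum_{(i,j)\in C}\beta_i\,d_{ij}(X)\ge0,$$
which contradicts (3). ∎

*Proof of Theorem 1.* Add dummy goods, whose marginal value is always zero, until the number of goods is $TK$ for some integer $T\ge1$. The valuations remain submodular. Deleting the dummies at the end changes no value and enlarges no set $Y$.

Start with empty bundles $A_i^0$. In round $t=1,\dots,T$, let $R$ be the set of unallocated goods and let $f_i=v_i(\,\cdot\mid A_i^{t-1})$. Draw $X^t$ from the distribution of Lemma 3, and set $A_i^t=A_i^{t-1}\cup X_i^t$. The output is $A_i=A_i^T$. Write $\Delta_i^t=v_i(X_i^t\mid A_i^{t-1})$, so that $v_i(A_i)=\sum_t\Delta_i^t$.

*Ex-ante guarantees.* Conditional on any history of the earlier rounds, Lemma 3 gives
$$\frac{\mathbb E[\Delta_i^t]}{k_i}\ge\frac{\mathbb E[v_i(X_j^t\mid A_i^t)]}{k_j}.$$
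The same inequality therefore holds unconditionally. In every outcome, submodularity gives $v_i(A_j\mid A_i)\le\sum_t v_i(X_j^t\mid A_i^t)$. Summing over $t$ proves ex-ante WMEF.

Moreover, $v_i(\mathcal G)\le v_i(A_i)+\sum_{j\ne i}v_i(A_j\mid A_i)$. Taking expectations and using WMEF gives $v_i(\mathcal G)\le (K/k_i)\,\mathbb E[v_i(A_i)]$, which is ex-ante WPROP.

*Property (a).* Fix an outcome. For $t<T$, every good $g\in X_j^{t+1}$ was unselected in round $t$. By Lemma 1,
$$v_i(g\mid A_i)\le v_i(g\mid A_i^t)\le\Delta_i^t/k_i.$$
Sum over the $k_j$ goods of $X_j^{t+1}$ and over $t$. By (1),
$$v_i(A_j\setminus X_j^1\mid A_i)\le\frac{k_j}{k_i}\,v_i(A_i). \tag{4}$$
Thus $Y=X_j^1$ proves (a).

*Property (b).* If $k_j\le k_i$, this follows from (a). Otherwise, (2) provides $Y\subseteq X_j^1$ with $|Y|=k_i$ and $v_i(X_j^1\mid A_i)\le (k_j/k_i)\,v_i(Y\mid A_i)$. Adding this to (4) gives
$$v_i(A_j\setminus Y\mid A_i)\le v_i(A_j\mid A_i)\le\frac{k_j}{k_i}\,v_i(A_i\cup Y).$$

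*Property (c).* Let $F=\bigcup_{j\ne i}X_j^1$. Summing (4) over $j\neq i$ gives
$$v_i(\mathcal G)\le v_i(A_i)/w_i+v_i(F\mid A_i).$$
Let $s=\min\{k_i,|F|\}$. Since $|F|\le K$, we have $s/|F|\ge w_i$. By (2), some $Y\subseteq F$ of size $s$ has $v_i(Y\mid A_i)\ge w_i\,v_i(F\mid A_i)$. Hence $v_i(A_i\cup Y)\ge w_i\,v_i(\mathcal G)$. ∎

### 3.2 Tightness and Real Entitlements

The number of goods in (a) cannot be reduced in general, even for additive valuations.

**Proposition 1.** *For $(k_1,k_2)=(1,k)$ there is an additive instance in which every ex-ante WMEF lottery has an outcome that needs $|Y|=k$ in (a).*

*Proof.* Take $k$ goods that both agents value at one each. The constraint of agent 2 gives $\mathbb E|A_1|\le k/(k+1)<1$. Hence $A_1=\emptyset$ with positive probability. In that outcome, the envy of agent 1 persists until all $k$ goods are removed from $A_2$. ∎

**Corollary 1.** *Let the entitlements be arbitrary, let $w_{\min}$ be the smallest one, and let $\varepsilon>0$. Put $k_i=\lceil w_i/(\varepsilon w_{\min})\rceil$. For submodular valuations, there is a lottery that satisfies every inequality of Theorem 1 after its right-hand side is divided by $1+\varepsilon$.*

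*Proof.* We have $w_i\le\varepsilon w_{\min}k_i\le(1+\varepsilon)w_i$. Thus $k_i/k_j\ge w_i/((1+\varepsilon)w_j)$ and $k_i/K\ge w_i/(1+\varepsilon)$. Apply Theorem 1 to the integers $k_i$. ∎

## 4 Ex-ante WEF Requires Additivity

Call a set $S$ of goods a *minimal interaction* of $v$ if $v(S)\ne\sum_{g\in S}v(g)$, while equality holds for every proper subset of $S$. Every non-additive valuation has a minimal interaction, and it contains at least two goods.

**Theorem 2.** *Let $S$ be a minimal interaction of $v$. Consider two agents who divide $S$, where agent 1 has valuation $v$. There are entitlements and an additive valuation $u$ for agent 2 such that no ex-ante WEF lottery is ex-post $\mathrm{WEF}_c^c$ for any $c<|S|$. In particular, none is ex-post WEF(1,1).*

*Proof.* Let $a(T)=\sum_{g\in T}v(g)$ and $\delta=v(S)-a(S)$. Then $v(T)=a(T)$ for $T\subsetneq S$, and $v(S)=a(S)+\delta$. For a lottery, write $p_i=\Pr[A_i=S]$. In both cases below, we force the agent with the smaller entitlement to receive all of $S$ with positive probability.

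*Case $\delta<0$.* Every good of $S$ has positive value. Indeed, $v(g)=0$ would give $v(S)\ge v(S-g)=a(S)$. Let $\eta=\min_{g\in S}v(g)>0$ and $u=a$. Set $(w_1,w_2)=(1-\varepsilon,\varepsilon)$, with $\varepsilon$ so small that
$$\frac{v(S)}{1-\varepsilon}<\frac{\eta}{\varepsilon}. \tag{5}$$

Consider an ex-ante WEF lottery. The constraints of agents 2 and 1 are, respectively,
$$\frac{\mathbb E[a(A_2)]}{\varepsilon}\ge\frac{\mathbb E[a(A_1)]}{1-\varepsilon}
\qquad\text{and}\qquad
\frac{\mathbb E[a(A_1)]+\delta p_1}{1-\varepsilon}\ge\frac{\mathbb E[a(A_2)]+\delta p_2}{\varepsilon}.$$
Adding them and using $\delta<0$ gives $p_2/\varepsilon\ge p_1/(1-\varepsilon)$.

Suppose that $p_2=0$. Then $p_1=0$, so $A_2$ is never empty and $\mathbb E[v(A_2)]\ge\eta$. By (5), agent 1 then has weighted envy ex ante, a contradiction.

Hence $(\emptyset,S)$ is in the support. Removing fewer than $|S|$ goods from $A_2$ leaves value at least $\eta$ for agent 1. No addition raises her own value above $v(S)$. By (5), this allocation is not $\mathrm{WEF}_c^c$.

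*Case $\delta>0$.* Let $u(T)=a(T)+\gamma|T|$, with $\gamma>0$ so small that $u(S)<v(S)$. Set $(w_1,w_2)=(\varepsilon,1-\varepsilon)$, with $\varepsilon$ so small that
$$\frac{u(S)}{1-\varepsilon}<\frac{\gamma}{\varepsilon}
\qquad\text{and}\qquad
u(S)<\Big(1-\frac{\varepsilon\,u(S)}{\gamma}\Big)v(S). \tag{6}$$

In an ex-ante WEF lottery, the constraint of agent 2 gives $\mathbb E[u(A_1)]\le\varepsilon\,u(S)$. Therefore $\Pr[A_1\ne\emptyset]\le\varepsilon\,u(S)/\gamma$.

Suppose that $p_1=0$. Then $v(A_1)=a(A_1)\le u(A_1)$ in every outcome, and (6) yields
$$\frac{\mathbb E[v(A_1)]}{\varepsilon}\le u(S)<\Pr[A_1=\emptyset]\,v(S)\le\frac{\mathbb E[v(A_2)]}{1-\varepsilon}.$$
This contradicts the constraint of agent 1.

Hence $(S,\emptyset)$ is in the support. By the first inequality of (6), this allocation is not $\mathrm{WEF}_c^c$ for agent 2. ∎

For additive valuations and arbitrary entitlements, an ex-ante WEF and ex-post WEF(1,1) lottery always exists [2, 10]. This gives a characterization.

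**Corollary 2.** *Let $\mathcal V$ be a class of valuations that contains the additive ones and is closed under restriction to subsets of goods. An ex-ante WEF and ex-post WEF(1,1) lottery exists for all entitlements and all profiles from $\mathcal V$ if and only if every valuation in $\mathcal V$ is additive.*

**Remark.** A larger ex-post allowance does not help for submodular valuations. For $m\ge2$ goods and $v(T)=\min\{|T|,m-1\}$, the whole set is a minimal interaction. So Theorem 2 excludes every $c<m$. The bounds of Theorem 1, in contrast, do not depend on $m$.

## 5 Cancelable Valuations and Equal Entitlements

For cancelable valuations, the lottery of [10] implements the marginals of the eating algorithm and is ex-post EF1. We show that no lottery with these two properties is ex-ante EF in general.

**Theorem 3.** *For every $\alpha\in(0,1]$ there is an instance with three equally entitled cancelable agents and four goods in which no ex-post EF1 lottery with the marginals of the eating algorithm is ex-ante $\alpha$-EF. The same holds for every ex-post EF1 lottery with SD-EF and SD-efficient marginals. For $\alpha=1$, the valuations can be chosen to be submodular as well.*

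The instance has the following rankings:
$$g_1\succ_1 g_3\succ_1 g_2\succ_1 g_4,\qquad g_1\succ_2 g_2\succ_2 g_3\succ_2 g_4,\qquad g_1\succ_3 g_2\succ_3 g_4\succ_3 g_3.$$
At unit speed, $g_1$, $g_2$, $g_3$ and $g_4$ are exhausted at times $\frac13$, $\frac56$, $\frac{13}{12}$ and $\frac43$. With agents as rows and goods as columns, the eating algorithm returns
$$x^*=\begin{pmatrix}1/3&0&3/4&1/4\\ 1/3&1/2&1/4&1/4\\ 1/3&1/2&0&1/2\end{pmatrix}.$$

**Lemma 4.** *For these rankings, every SD-EF and SD-efficient fractional allocation $x$ equals $x^*$.*

*Proof.* Under SD-EF, two agents with a common prefix receive equal amounts of it. Hence every row sums to $4/3$, every agent receives $1/3$ of $g_1$, and $x_{2g_2}=x_{3g_2}$.

Suppose that $x_{1g_2}>0$. Agent 1 prefers $g_3$ to $g_2$, while the others prefer $g_2$ to $g_3$. If another agent held some of $g_3$, a small exchange would improve both of them. So $x_{1g_3}=1$, and the first row exceeds $4/3$. Thus $x_{1g_2}=0$ and $x_{2g_2}=x_{3g_2}=1/2$.

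By the same exchange argument, $x_{3g_3}>0$ would force $x_{3g_4}=1$, and the third row would exceed $4/3$. Thus $x_{3g_3}=0$.

Finally, agents 1 and 2 share the prefix $\{g_1,g_2,g_3\}$. This gives $\frac13+x_{1g_3}=\frac56+(1-x_{1g_3})$, so $x_{1g_3}=3/4$. The row sums determine the remaining entries. ∎

*Proof of Theorem 3.* By Lemma 4, it suffices to consider lotteries with marginals $x^*$. Let $u_i$ be the additive valuation that assigns $8,4,2,1$ to the goods in the order of $\succ_i$. Choose $L>108/\alpha$ and set
$$v_1=u_1,\qquad v_3=u_3,\qquad v_2(S)=u_2(S)+L\cdot\mathbf 1[u_2(S)\ge10].$$
All three valuations are cancelable. Note that $u_2(S)\ge10$ exactly when $S$ contains $\{g_1,g_2\}$ or $\{g_1,g_3\}$.

In an EF1 allocation, $A_2$ contains neither of these pairs. If $A_2\supseteq\{g_1,g_3\}$, then agent 1 has value at most 3, but values $A_2$ at 4 or more after any single removal. If $A_2\supseteq\{g_1,g_2\}$, the same is true for agent 3. Hence $\mathbb E[v_2(A_2)]\le9$.

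On the other hand, the marginals force
$$\Pr[A_1\supseteq\{g_1,g_3\}]\ge\tfrac13+\tfrac34-1=\tfrac1{12}.$$
Therefore $\alpha\,\mathbb E[v_2(A_1)]\ge\alpha L/12>9$, and the lottery is not ex-ante $\alpha$-EF.

*Submodular valuations.* Take $\alpha=1$ and let $v_i'(S)=h(|S|)+\theta\,v_i(S)$. Here $h(0),\dots,h(4)$ are $0,4,7,9,10$, and $0<\theta<1/(L+15)$. The perturbation $\theta v_i$ is monotone and takes values in $[0,1)$. The increments of $h$ are $4,3,2,1$. Hence $v_i'$ is monotone and submodular. It ranks bundles first by size and then by $u_i$, so it is also cancelable.

Some bundle has at least two goods, so EF1 rules out empty bundles. The sizes are therefore $2,1,1$ in some order. If $A_2=\{g_1,g_3\}$, agent 1 prefers each of these goods to her own single good. If $A_2=\{g_1,g_2\}$, agent 3 does. So both bundles are again excluded, and $\mathbb E[v_2(A_2)]\le 9<\mathbb E[v_2(A_1)]$ as before.

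Every agent has expected bundle size $4/3$, and so holds the pair with probability $1/3$. Thus $\mathbb E[h(|A_1|)]=\mathbb E[h(|A_2|)]$. It follows that $\mathbb E[v_2'(A_2)]<\mathbb E[v_2'(A_1)]$. ∎

**Remark.** These instances do admit BoBW lotteries. Assigning the bundles $\{g_1\}$, $\{g_2\}$ and $\{g_3,g_4\}$ by a uniformly random permutation is ex-ante EF and ex-post EF1. Its marginals are SD-EF but not SD-efficient. A general theorem for cancelable valuations must therefore give up at least one of these two properties, both of which the additive theorem provides.

## 6 Conclusions and Future Work

With entitlements, ex-ante WEF together with ex-post WEF(1,1) can be guaranteed exactly on the additive domain. Under marginal envy, an exact ex-ante guarantee extends to all submodular valuations, with an ex-post error that depends only on the integer entitlements. With equal entitlements, the eating algorithm loses its ex-ante guarantee entirely for cancelable valuations.

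Three questions remain:

1. Can Theorem 1(b) be improved to a single good for all real entitlements?
2. Can the lottery of Theorem 1 be computed in polynomial time?
3. Are ex-ante EF and ex-post EF1 compatible for all monotone valuations with equal entitlements? This is the most important question, and we leave it open even for cancelable valuations.
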